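# Geometric control without observability: exact, higher-dimensional and time-independent counterexamples for the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiang (on the disc) and Niu–Xiang (on smooth planar domains) constructed spacetime measurable sets that satisfy the geometric control condition but do not observe waves. We strengthen this in three ways. On every smooth bounded planar domain, even unique continuation can fail. On every compact Riemannian manifold of dimension at least two, observability can fail although every ray is observed for almost a quarter of the time. On every annulus, observability can fail in all times for a time-independent closed set in which every ray spends an asymptotic fraction at least $1-\varepsilon$ of its time.

## 1. Introduction

Let $M$ be a smooth compact Riemannian manifold with smooth, possibly empty, boundary. A *wave* is a finite-energy solution of $\partial_t^2u=\Delta u$ with $u|_{\partial M}=0$. We write $Du=(\partial_tu,\nabla u)$ and $\mathcal E(u)=\frac12\int_M|Du|^2$. A set $G\subset(0,T)\times M$ is *observable* if
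$$\mathcal E(u)\le C\int_G|\partial_tu|^2\qquad\text{for all waves }u.$$

A *ray* is a unit-speed generalized ray, including gliding rays. Outside Section 5 we use only that rays are 1-Lipschitz, are geodesics in the interior, and reflect specularly at transversal hits. For a Borel set $G$ and a ray $x(\cdot)$, put
$$T_G(x)=|\{t\in(0,T):(t,x(t))\in G\}|.$$
The *essential geometric control condition* (GCC) of [X] asks that $T_G\ge\eta>0$ for almost every ray. All our bounds hold for every ray.

### Previous results

For open sets met by every ray, observability is classical [BLR, LRLTT]. For rough sets the following is known.

- In dimension one, GCC implies neither observability nor unique continuation (Niu–Wang–Xiang [NWX] on the circle; see Huang–Xiang [HX] for the interval).
- Xiang [X] found a non-observable set satisfying GCC on the disc, with $T=64$.
- Niu–Xiang [NX] extended this to every smooth bounded planar domain and every $T>0$. This is the strongest previous result that we know. Their set lies in a short time slab.
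- Liao–Lü–Zhang [LLZ] showed that unique continuation can fail under GCC, for a specially constructed domain and time-dependent potential.
- For time-independent rough observation on closed manifolds, Burq and Gérard [BG] conjectured that a tube-averaged GCC is sufficient. Positive results on $\mathbb T^2$ are in [BG] and Jaye–Sethi [JS].

In [X] and [NX] the sets depend on time, and the conclusion is that the observation of a sequence of waves tends to zero.

### New results

**Theorem 1 (failure of unique continuation).** *Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and $T>0$. There are a Borel set $G\subset(0,T)\times\overline\Omega$, a number $\eta>0$ and a wave $u$ with $\mathcal E(u)=1$ such that*
$$T_G(x)\ge\eta\ \text{ for every ray},\qquad \partial_tu=0\ \text{ a.e. on }G.$$
*The set $G$ differs from an open set by a null set.*

This implies the non-observability theorems of [X] and [NX], with a single exactly invisible wave in place of a sequence.

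**Theorem 2 (all manifolds, with a universal fraction of time).** *Let $\dim M\ge2$, $T>0$ and $\varepsilon>0$. There are a Borel set $G\subset(0,T)\times M$, whose complement has measure less than $\varepsilon$, and waves $u_n$ with $\mathcal E(u_n)=1$, such that*
$$T_G(x)\ge \frac T4-\varepsilon\ \text{ for every ray},\qquad \int_G|Du_n|^2\to0 .$$

So no boundary is needed, and observing the full energy density does not help.

**Theorem 3 (a time-independent set).** *Let $M=\{x\in\mathbb R^2:a\le|x|\le1\}$ with $0<a<1$, and let $\varepsilon>0$. There is a closed set $\omega\subset M$ with $|M\setminus\omega|<\varepsilon$ such that:*

1. *in every time interval, of any length $T$, every ray spends time at least $(1-\varepsilon)T-4$ in $\omega$;*
2. *there are waves $u_n$ with $\mathcal E(u_n)=1$ and $\int_0^n\int_\omega|Du_n|^2\to0$.*

*In particular, $(0,T)\times\omega$ is not observable for any $T$.*

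By the equivalence of observability and stabilization [H], the damping $\mathbf 1_\omega\partial_tu$ does not give exponential decay. Thus, in the presence of a boundary, ray coverage is not sufficient even for time-independent sets. We do not settle the Burq–Gérard conjecture itself, nor the time-independent problem on the disc. We do not claim that $1/4$ is optimal.

Cancellation between piecewise constant profiles comes from [NWX], and assembling a sequence of scales into one set is the scheme of [X]. Theorem 3 uses a different mechanism, the fractional Talbot effect [BK]. Lemma 7 below is inspired by contextuality arguments in quantum mechanics, as in [R, PC].

## 2. Proof of Theorem 1

The initial velocity will be a signed sum of indicator functions of thin triangles.

### 2.1. Waves generated by triangles

Let $P$ be a triangle, and let $B$ be an open disc containing no vertex of $P$. Let $n$ be the number of edges of $P$ that meet $B$. Put
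$$w(P,B)=0\ \text{ if }B\cap P=\varnothing,\qquad w(P,B)=1-\frac n2\ \text{ otherwise.}$$
For almost every $(t,x)$ such that $B(x,|t|)$ contains no vertex,
$$\big(\cos(t\sqrt{-\Delta})\mathbf 1_P\big)(x)=w\big(P,B(x,|t|)\big).\tag{2.1}$$
Indeed, if $B$ meets $P$, then $B\setminus P$ consists of $n$ disjoint caps. So $\mathbf 1_P=1-\sum\mathbf 1_{H_e}$ on $B$, with one half-plane $H_e$ for each edge meeting $B$. By d'Alembert's formula, a half-plane whose boundary meets $B(x,|t|)$ contributes $1/2$. Finite propagation speed gives (2.1).

Along the line $x+t\xi$, with $|\xi|=1$ and $t>0$, the relevant discs are
$$B_t(x,\xi)=B(x+t\xi,t).$$
They increase with $t$, have $x$ on their boundary, and lie in the half-plane $\{y:(y-x)\cdot\xi>0\}$. Negative times correspond to replacing $\xi$ by $-\xi$.

### 2.2. A configuration of segments

Consider a finite family of segments $J$ on distinct lines. Each has a sign $\sigma_J=\pm1$ and three *marked points*: its endpoints and one interior point. All marked points are distinct. A circle is *tangent to $J$* if it is tangent to the line of $J$ at a point of $J$.

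Let $x\in J$, and let $\xi$ be a unit normal to $J$. Call $(x,\xi)$ *good* if there are $0<t_1<\dots<t_8<1$ such that:

- $\overline{B_{t_8}(x,\xi)}$ contains no marked point, except possibly $x$;
- $\partial B_{t_i}(x,\xi)$ is tangent to exactly one segment $J_i\neq J$, and the signs of $J_1,\dots,J_8$ alternate.

**Lemma 4.** *There is such a family in $B(0,2)$ with the following property. For every $J$ and $x\in J$, at least one of the two normals gives a good pair, and both do if $x$ is marked.*

*Proof.* Let $\delta=1/100$. Take the four sides of the square $[-1,1]^2$, each shortened by $\delta^2$ at both ends, and its two diagonals, each prolonged by $\delta$ at both ends. Call these six segments *bars*. The closed terminal pieces of length $\delta^3$ of the bars are the *end zones*. Let $Z$ be their union. We first check:

(∗) *If $x$ is in an end zone of a bar $I$ and $\xi$ is either normal to $I$, then some circle $\partial B_{t_*}(x,\xi)$, $0<t_*<3\delta$, is tangent to a non-parallel bar $I'$ at a point outside $Z$, and $\overline{B_{t_*}(x,\xi)}\cap Z=\{x\}$.*

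Let $C$ be the corner of the square near $x$. If $I$ is a side, consider the two angles at $C$, of $45^\circ$ and $135^\circ$, that it makes with the prolonged diagonal. If $I$ is a diagonal, consider the two $135^\circ$ angles between its prolongation and the sides. In each angle take the inscribed circle that touches $I$ at $x$. It touches the other bar at distance $|x-C|$ from $C$. The end zones near $C$ that meet the closed angle lie on its bounding half-lines. Their distances from $C$ lie in $[\delta^2,\delta^2+\delta^3]$ on a side and in $[\delta-\delta^3,\delta]$ on the diagonal. This gives (∗).

Now replace each bar $I$, with unit normal $\nu_I$, by a *bundle* of $1000$ segments. For $1\le k\le1000$ choose a subsegment of $I$ with one endpoint in each end zone. Put its interior marked point in an end zone too, and choose all these points distinct. Give the subsegment the sign $(-1)^k$ and translate it by $h\,a_{I,k}\nu_I$. Here $a_{I,1}<\dots<a_{I,1000}$, and all the numbers $a_{I,k}$ are algebraically independent over $\mathbb Q$. We show that every small $h>0$ works.

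First we bound the number of simultaneous tangencies. Fix $x\in J$ and a normal $\xi$ to $J$. If $\partial B_t(x,\xi)$ is tangent to the $k$-th segment of the bundle $I$, then
$$h\,a_{I,k}=c_I+t(\xi\cdot\nu_I\pm1),$$
with $c_I$ independent of $k$ and $t$. The slope is nonzero unless that segment is $J$. Fix two bundles and a choice of $\pm$ for each. Three simultaneous tangencies to segments other than $J$ would make two triples of distinct offsets affinely equivalent, contradicting algebraic independence. So a given bundle shares at most $2\cdot4\cdot5=40$ tangency times with the other five.

Consequently, suppose that the circles touch at least $499$ consecutive segments of one bundle in order, and at those times touch no further segment of that bundle except possibly $J$. Then eight consecutive ones satisfy the second condition of goodness.

Suppose the conclusion of the lemma fails at points $x_h$, with $h\to0$. Along a subsequence, the $x_h$ belong to the bundle of one bar $I$, and $x_h\to x\in I$.

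If $x\notin Z$, then $x_h$ is unmarked. On one side of it lie at least $499$ segments of its own bundle. They are touched in order at times $O(h)$, and these small discs contain no marked point. That side is good.

If $x\in Z$, apply (∗) to both normals. On each side the circles touch all segments of a bundle $I'$, in order and one at a time, at times $t_*+o(1)$. The only marked point that these closed discs can contain is one converging to $x$, and there is at most one such point. If $x_h$ is marked, it is that point, and both sides are good. Otherwise at least one side is good, because closed discs on opposite sides meet only at $x_h$.

Both cases contradict the choice of $x_h$. ∎

### 2.3. Thickening

Fix the family from Lemma 4. Let $P_J^\epsilon$ be a triangle with base $J$ and third vertex at height $\epsilon$ above the interior marked point. Let $G_\epsilon$ be the set of $(t,x)$ with $0<|t|<1$ such that $B(x,|t|)$ contains no vertex of any $P_J^\epsilon$ and
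$$\sum_J\sigma_J\,w\big(P_J^\epsilon,B(x,|t|)\big)=0.\tag{2.2}$$

**Lemma 5.** *For small $\epsilon$, every unit-speed line $t\mapsto x+t\xi$ spends time at least $\epsilon^2$ in $G_\epsilon$.*

*Proof.* An edge meets a vertex-free disc exactly when the foot of the perpendicular from the centre to its line lies in both the edge and the disc. This implies:

(†) *Suppose that $\epsilon\to0$, and that vertex-free discs $B^\epsilon$ converge to a disc $B$ of positive radius whose boundary is not tangent to $J$. Then $w(P_J^\epsilon,B^\epsilon)=0$ for small $\epsilon$.*

To see this, let $p$ be the foot of the perpendicular from the centre of $B$ to the line of $J$. If $p\notin J\cap\overline B$, then no edge meets $B^\epsilon$, so $B^\epsilon$ misses the thin triangle. Otherwise $p\in J\cap B$. Then $p$ is unmarked, since the $B^\epsilon$ are vertex-free, and exactly two edges meet $B^\epsilon$. This proves (†). As it holds for all convergent sequences, it holds uniformly over compact families of such discs $B$.

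Suppose the lemma fails for $(x_\epsilon,\xi_\epsilon)$, with $\epsilon\to0$. The $x_\epsilon$ are bounded, since distant discs miss all the triangles. Pass to a subsequence with $(x_\epsilon,\xi_\epsilon)\to(x,\xi)$.

We are free to reverse $\xi_\epsilon$. If $x$ is marked, exactly one vertex $v_\epsilon$ tends to $x$, and we arrange that $(v_\epsilon-x_\epsilon)\cdot\xi_\epsilon\le0$. Then $v_\epsilon$ lies in none of the discs $B_t^\epsilon=B_t(x_\epsilon,\xi_\epsilon)$, $t>0$.

*Case 1: $\xi$ is not normal to any segment containing $x$.* For a small $c>0$ and $t\in[c,2c]$, the discs $B_t^\epsilon$ are vertex-free, and the limit circles are tangent to no segment. By (†), the line spends time at least $c$ in $G_\epsilon$.

*Case 2: $x\in J$ and $\xi$ is normal to $J$.* If $x$ is marked, then $(x,\xi)$ is good. If not, reverse $\xi_\epsilon$ if necessary to make it good.

Take $c>0$ small. For $t\in[t_1-c,t_8+c]$ the discs $B_t^\epsilon$ are vertex-free. The number $n$ of edges of $P_J^\epsilon$ that they meet is nondecreasing in $t$, and
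$$w(P_J^\epsilon,B_t^\epsilon)=0,\ \tfrac12,\ 0,\ -\tfrac12\qquad\text{for }n=0,1,2,3.$$
So the term of $J$ in (2.2) is constant on at least one of the four disjoint intervals $[t_{2i-1}-c,\,t_{2i}+c]$. If this constant is $0$, then (†) gives (2.2) on $[t_{2i}+c/2,\,t_{2i}+c]$.

Otherwise the constant equals $-\sigma_{J_l}/2$ for one $l\in\{2i-1,2i\}$. By (†), only $J$ and $J_l$ contribute to (2.2) on $[t_l-c,t_l+c]$. The point where $\partial B_{t_l}(x,\xi)$ touches $J_l$ is unmarked. So during this interval $B_t^\epsilon$ reaches exactly two edges of $P_{J_l}^\epsilon$: the base, and the edge above that point.

The distances from the centre of $B_t^\epsilon$ to the lines of these two edges differ by at least $c'\epsilon$, with $c'>0$ independent of $\epsilon$. The radius minus such a distance is 2-Lipschitz in $t$. Hence exactly one of the edges is met for a time at least $c'\epsilon/2$. During that time $J_l$ contributes $\sigma_{J_l}/2$, and (2.2) holds.

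In all cases the time in $G_\epsilon$ exceeds $\epsilon^2$, a contradiction. ∎

*Proof of Theorem 1.* Fix a small $\epsilon$ and let $f=\sum_J\sigma_J\mathbf 1_{P_J^\epsilon}$. This function is nonzero, since it jumps across each $J$. The free wave with data $(0,f)$ is supported in $|x|\le2+|t|$. By (2.1), its velocity vanishes a.e. on $G_\epsilon$.

Choose $x_*$ and $0<\rho<T/2$ with $\overline{B(x_*,5\rho)}\subset\Omega$. Transport the wave and the set by the map $(t,x)\mapsto(T/2+\rho t,\,x_*+\rho x)$. Let $G$ be the part of the image of $G_\epsilon$ in $(0,T)\times\overline\Omega$. For $|t-T/2|<\rho$, the transported wave coincides with a Dirichlet wave $u$ on $\Omega$, which we normalize.

A ray with $|x(T/2)-x_*|\le4\rho$ is a straight line for these times, so $T_G(x)\ge\rho\epsilon^2$. Any other ray stays outside $B(x_*,3\rho)$, and so lies in $G$ for $0<|t-T/2|<\rho$. Finally, $G_\epsilon$ is semialgebraic, so it differs from its interior by a null set. ∎

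## 3. Geometric optics

Theorems 2 and 3 use the classical leading-order formula of geometric optics, which we now state.

A ray $\gamma$ on $[0,T]$ is *regular* if its endpoints are interior and it meets $\partial M$ finitely many times, always transversally. The initial data of regular rays form an open set of full measure [CFS, Ch. 6].

Let $\gamma$ be regular. Let $\psi_\theta(y)$ be smooth near $(\theta,y)=(0,\gamma(0))$, with
$$|\nabla\psi_\theta|=1,\qquad \nabla\psi_0(\gamma(0))=\gamma'(0).$$
Let $X_{\theta,t}(y)$ be the position at time $t$ of the ray with initial datum $(y,\nabla\psi_\theta(y))$. Apart from finitely many reflection times and focal times, $X_{0,t}$ is a local diffeomorphism at $\gamma(0)$. Let $K\subset[0,T]$ be a finite union of compact intervals avoiding these times.

For small $r_*$ and $\theta$, the local inverse $y_\theta(t,x)$ of $X_{\theta,t}$ is smooth on the interior tube
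$$\mathcal T=\{(t,x):t\in K,\ \operatorname{dist}(x,\gamma(t))\le r_*\}.$$
The phase $\varphi_\theta=\psi_\theta\circ y_\theta$ satisfies $\partial_t\varphi_\theta=-1$, and $\nabla\varphi_\theta(t,x)$ is the velocity of the corresponding ray.

Take a real $b\in C_c^\infty$ supported sufficiently near $\gamma(0)$, with $\|b\|_{L^2}=1$. Set
$$A_\theta=b(y_\theta)\,|\operatorname{Jac}_xy_\theta|^{1/2}\,D\varphi_\theta,\qquad\text{so that }\ \|A_\theta(t)\|_{L^2(M)}^2=2\quad(t\in K).$$

**Geometric optics formula.** *For each smooth $h:\mathbb R\to\mathbb R$ with $h'>0$ there are complex waves $u_{\theta,h,\lambda}$ such that*
$$Du_{\theta,h,\lambda}(t)=i^{m(t)}A_\theta\,e^{i\lambda h(\varphi_\theta)}+o_{L^2(M)}(1)\qquad(\lambda\to+\infty),\tag{3.1}$$
*uniformly for $t\in K$ and small $\theta$. The integer $m(t)$ is locally constant on $K$ and independent of $\theta,h,\lambda$.*

This is the WKB solution with the eikonal phase $h(\varphi_\theta)$. The factor $i^{m(t)}$ consists of a sign for each reflection and the Maslov factor at focal points. See [D] for the passage through focal points, and [C, GM] for the parametrix along transversally reflected rays. The uniformity in $\theta$ is that of stationary phase with a parameter. No focal points occur in the proof of Theorem 3.

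## 4. Proof of Theorem 2

**Proposition 6.** *Let $\gamma$ be regular, $0<\delta<T$ and $r>0$. There are a Borel set $F\subset\{(t,x):\operatorname{dist}(x,\gamma(t))<r\}$ and a wave $u$ with $\mathcal E(u)=1$ such that*
$$\int_{((0,T)\times M)\setminus F}|Du|^2\le\delta,\qquad T_F(x)\le\frac{3T}4+\delta\ \text{ for every ray.}$$

*Proof.* Choose $\psi_\theta$ with $\partial_\theta\nabla\psi_\theta(\gamma(0))\ne0$ at $\theta=0$. For example, take the distance from a point just behind $\gamma(0)$, and move that point transversally. This uses $\dim M\ge2$.

Choose $K$ with $|[0,T]\setminus K|\le\delta/4$. Let $K'$ be the larger of the two sets $\{t\in K:m(t)\text{ even}\}$ and $\{t\in K:m(t)\text{ odd}\}$.

For small $r_*$ and small $\theta\ne0$ we have $\nabla\varphi_0\ne\nabla\varphi_\theta$ on $\mathcal T$. Otherwise, tracing the common ray back to time $0$ would give a point near $\gamma(0)$ where $\nabla\psi_0=\nabla\psi_\theta$.

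Decrease $r$ so that $3r\le r_*$. Fix $b$ so that $A_\theta$ is supported in the $r$-tube for all small $\theta$. Then fix a small $\theta\ne0$.

**Step 1: two phases with no resonant ray.** Along a geodesic $x(t)$ in $\mathcal T$, put
$$p_\theta(t)=-\frac d{dt}\varphi_\theta(t,x(t))=\tfrac12|\dot x-\nabla\varphi_\theta|^2,$$
and define $p_0$ likewise. Since $|\nabla\varphi_\theta|=1$, the spatial Hessian of $\varphi_\theta$ annihilates $\nabla\varphi_\theta$. Therefore, uniformly in the geodesic,
$$|p_0'|\le Cp_0,\qquad|p_\theta'|\le Cp_\theta,\qquad p_0+p_\theta\ge\tfrac14|\nabla\varphi_0-\nabla\varphi_\theta|^2\ge c>0 .$$
In particular, on an interval each of $p_0,p_\theta$ is either positive or identically zero.

Fix $R>2C/c$ and set
$$h_0(s)=e^{Rs},\qquad h_1(s)=-e^{-Rs},\qquad\alpha=h_0(\varphi_0),\qquad\beta=h_1(\varphi_\theta).$$
If $p_0,p_\theta>0$, then along the geodesic
$$\frac d{dt}\log\frac{\alpha'}{\beta'}\le-R(p_0+p_\theta)+2C<0.\tag{4.1}$$

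Let $q$ be the $2\pi$-periodic function equal to $1$ on $[0,\pi)$ and to $-1$ on $[\pi,2\pi)$. We claim that for every compact interval $I\subset K$,
$$\int_Iq(\lambda\alpha)\,q(\lambda\beta)\,dt\to0\qquad(\lambda\to\infty),\tag{4.2}$$
uniformly over geodesics staying in $\mathcal T$ during $I$. By compactness, it suffices to treat a sequence $\lambda_k\to\infty$ together with a convergent sequence of geodesics.

Suppose $p_0\equiv0$ on the limit geodesic. Then the monotone phase $\lambda_k\alpha$ has variation $o(\lambda_k)$, so $I$ splits into $o(\lambda_k)$ intervals on which $q(\lambda_k\alpha)$ is constant. On each of them $\int q(\lambda_k\beta)\,dt=O(1/\lambda_k)$, because $|\beta'|$ is bounded below. The case $p_\theta\equiv0$ is symmetric.

In the remaining case, both $|\alpha'|$ and $|\beta'|$ are bounded below. We may then replace $q$ by a Fourier partial sum, with uniformly small error in $L^2(I)$. Each resulting term is $\int_Ie^{i\lambda_k(j\alpha+l\beta)}dt$ with $j,l\neq0$. By (4.1), the limiting phase has at most one critical point, so this integral tends to zero. This proves (4.2).

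**Step 2: the set.** Let $F$ be the $r$-tube over $(0,T)$, with the points where $t\in K'$ and $q(\lambda\alpha)=q(\lambda\beta)$ removed.

Split $K'$ into finitely many intervals $I$ of length at most $r$. A ray that meets the $r$-tube during $I$ stays in $\mathcal T$ throughout $I$. By (4.2), it spends time at most $|I|/2+o(1)$ in $F$ during $I$. Hence, for large $\lambda$ and every ray,
$$T_F\le T-\tfrac12|K'|+o(1)\le\tfrac34T+\delta.$$

**Step 3: the wave.** Write the Fourier partial sums of $q$ as $q_N(s)=\operatorname{Re}\sum_{j=1}^Nc_je^{ijs}$. Choose $\zeta\in\{1,i\}$ so that $\zeta i^{m(t)}=\pm1$ on $K'$, and put
$$u=\operatorname{Re}\Big(\zeta\sum_{j=1}^Nc_j\,(u_{0,h_0,j\lambda}-u_{\theta,h_1,j\lambda})\Big).$$
By (3.1), $Du$ is $o(1)$ in $L^2$ outside the $r$-tube for $t\in K$. On $K'$,
$$Du=\pm\big(A_0\,q_N(\lambda\alpha)-A_\theta\,q_N(\lambda\beta)\big)+o(1).$$
The gradients of $\alpha$ and $\beta$ do not vanish, and $A_\theta\to A_0$ as $\theta\to0$. So by taking $\theta$ small, then $N$ large, then $\lambda$ large, we make $Du$ arbitrarily close in $L^2(K'\times M)$ to
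$$V=\pm A_0\big(q(\lambda\alpha)-q(\lambda\beta)\big).$$
The function $V$ vanishes outside $F$. Changing variables by $x=X_{0,t}(y)$ and using (4.2) gives $\int_{K'\times M}|V|^2\to4|K'|$. Thus $\mathcal E(u)$ is close to $2$.

Normalize $u$. The energy outside $F$ over times in $K$ is then arbitrarily small. The times outside $K$ contribute at most $2\,|[0,T]\setminus K|\le\delta/2$. ∎

*Proof of Theorem 2.* Assume $\varepsilon<T$ and let $\delta_n=2^{-n-1}\varepsilon$, $n\ge1$. Choose regular rays $\gamma_n$ whose initial data have pairwise disjoint neighbourhoods $V_n$.

For small $r_n$, every ray that spends time more than $\delta_n$ in the $r_n$-tube of $\gamma_n$ has its initial datum in $V_n$. To see this, fix $n$ and take rays $x_k$ that spend more than $\delta_n$ in tubes whose radii tend to $0$. Remove a neighbourhood of the reflection times of $\gamma_n$, of measure at most $\delta_n/2$, and cut the remaining times into finitely many short intervals.

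Along a subsequence, on one of these intervals the $x_k$ are interior geodesics whose time in the shrinking tubes is bounded below. Any limit agrees with $\gamma_n$ at two distinct nearby times, so it equals $\gamma_n$ on that interval. The billiard flow is continuous along a regular ray. Hence the initial data of the $x_k$ converge to that of $\gamma_n$, which proves the assertion.

Also take $r_n$ so small that the tube has measure less than $\delta_n$. Proposition 6, applied to $(\gamma_n,\delta_n,r_n)$, gives $F_n$ and $u_n$. Let $G$ be the complement of $\bigcup F_n$. Then $\int_G|Du_n|^2\le\delta_n$. A ray starts in at most one $V_n$, so it spends at most $3T/4+\delta_1+\sum_n\delta_n\le3T/4+\varepsilon$ outside $G$. ∎

## 5. Proof of Theorem 3

We follow a ray that almost grazes the inner circle. The reflections then dominate the dispersion, and the transverse profile of a beam evolves by a Schrödinger group in *discrete* time. The transverse positions of nearby rays form arithmetic progressions. We choose a profile that no arithmetic progression can follow for more than two steps.

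### 5.1. An arithmetic obstruction

Write $e(x)=e^{2\pi ix}$. For a smooth 1-periodic function $g$ and $\tau\in\mathbb Q$, put
$$R_\tau g(x)=\sum_{\nu\in\mathbb Z}\hat g(\nu)\,e(\nu x+\tau\nu^2).$$
The sequence $e(\tau\nu^2)$ is periodic. So it is a finite combination of characters $e(-\nu\zeta)$ with nonzero coefficients. Let $Z(\tau)\subset\mathbb R$ be the set of these $\zeta$; it is 1-periodic and finite modulo $1$. Then
$$\operatorname{supp}R_\tau g\subset\operatorname{supp}g+Z(\tau).$$

**Lemma 7.** *For each set $S$ of three integers there are $j_S\in S$ and $\alpha_S\in\mathbb Q$ with the following property. Put $Z_{S,j}=Z\big((j-j_S)\alpha_S\big)$. Then no real affine function $X$ satisfies $X(j)\in Z_{S,j}$ for all $j\in S$.*

*Proof.* Among the three pairwise differences in $S$, one has strictly larger 2-adic valuation than the other two. Label it $j_2-j_1$, and set $j_S=j_1$ and $\alpha_S=1/(2(j_2-j_1))$. The three values of $\tau=(j-j_S)\alpha_S$ are $0$, $1/2$ and $p/q$, with $p$ odd and $4\mid q$.

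We have $Z(0)=\mathbb Z$ and $Z(1/2)=\frac12+\mathbb Z$. Also $Z(p/q)\subset\frac2q\mathbb Z$, because $e(p\nu^2/q)$ has period $q/2$.

View $X$ as an affine function of $\tau$. The first two conditions force $X(0)\in\mathbb Z$ and force the slope to be an odd integer. Then $qX(p/q)$ is odd, which contradicts the third condition. ∎

### 5.2. Rays in the annulus

Rays conserve the angular momentum $L=x\wedge\dot x$. A ray is either a billiard trajectory or glides along the outer circle.

Unfold the radial variable. Put $P=2(1-a)$ and $r(\rho)=1-\operatorname{dist}(\rho,P\mathbb Z)$, and let $(\rho,\vartheta)\in\mathbb R^2$ represent the point with polar coordinates $(r(\rho),\vartheta)$. For $|L|<a$ define
$$p_L=\sqrt{1-L^2/r^2},\qquad\Theta_L(\rho)=\int_0^\rho\frac{L}{r^2p_L},\qquad B_L(\rho)=\partial_L\Theta_L(\rho)=\int_0^\rho\frac1{r^2p_L^3}.$$
The rays with angular momentum $L$ lift to the curves $\vartheta=\vartheta_0+\Theta_L(\rho)$, with $\dot\rho=p_L$.

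The part $|\rho-jP|\le P/2$ of a lift is its *$j$-th passage*. A passage lasts
$$2\sqrt{1-L^2}-2\sqrt{a^2-L^2}\le2\sqrt{1-a^2}.$$
Put $\Delta_L=\Theta_L(P)$ and
$$\beta_L=\partial_L\Delta_L=B_L(P)=\frac2{\sqrt{a^2-L^2}}-\frac2{\sqrt{1-L^2}}.$$
The key point is that $\beta_L\to\infty$ as $L\uparrow a$, while the integrand of $B_L$ stays bounded away from the inner circle.

**Proposition 8.** *Let $T\ge1$, $0<\delta<1$ and $0<\ell_0<a$. There are an interval $\Lambda\Subset(\ell_0,a)$, an open set $U\subset M\setminus\partial M$ with $|U|<\delta$, and a wave $u$ with $\mathcal E(u)=1$, such that:*

*(i) in any time interval of length $t$, a ray with angular momentum $L$ spends time at most*
$$\delta(1+t)+4\sqrt{1-a^2}\;\mathbf 1_\Lambda(|L|)$$
*in $U$;*

*(ii) $\int_0^T\int_{M\setminus U}|Du|^2\le\delta$.*

*Proof.* **Step 1: the profile.** Fix an integer $J\ge T/P+2$. Choose a small $\kappa>0$ such that, for all $|L|<a$, the time spent outside $\{a+2\kappa\le r\le1-2\kappa\}$ in $J+1$ passages is at most $\delta/4$. This is possible because $1/p_L\le(1-a^2/r^2)^{-1/2}$, which is integrable.

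Let $I_j=\{\rho:|\rho-jP|<1-a-\kappa\}$. Fix $C$ such that
$$1\le p_L^{-1}\le r^{-2}p_L^{-3}\le C\qquad\text{on each }I_j,\text{ for all }|L|<a.\tag{5.1}$$

From now on $j\in\{0,\dots,J\}$, and $S$ runs over the three-element subsets of $\{0,\dots,J\}$. By Lemma 7 and the compactness of $(\mathbb R/\mathbb Z)^2$, there is $\sigma>0$ such that all the sets $Z_{S,j}$ are $\sigma$-separated and
$$\max_{j\in S}\operatorname{dist}\big(X(j),Z_{S,j}\big)\ge\sigma\qquad\text{for every }S\text{ and every affine }X.\tag{5.2}$$

Choose $0<w\le\sigma/2$ with $24(J+1)C^2w/\sigma\le4\sqrt{1-a^2}$. Let $g$ be smooth, 1-periodic and supported in $(-w,w)+\mathbb Z$, with $\int_0^1|g|^2=1$. Choose algebraically independent numbers $k_S\in[1,2]$, and write $k=(k_S)$ and $\nu=(\nu_S)$. Define
$$\Phi_j(x)=\prod_S\big(R_{(j-j_S)\alpha_S}\,g\big)(k_Sx)=\sum_\nu c_\nu\,e\Big((k\cdot\nu)x+j\sum_S\alpha_S\nu_S^2\Big),$$
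where $c_\nu=\prod_S\hat g(\nu_S)\,e(-j_S\alpha_S\nu_S^2)$. Then $\sum|c_\nu|<\infty$ and $\sum|c_\nu|^2=1$. The function $\Phi_j$ vanishes outside
$$W_j=\{x\in\mathbb R:\operatorname{dist}(k_Sx,Z_{S,j})<w\ \text{ for all }S\}.$$

Let $\delta'=(\delta/16T)^{1/2}$. We claim that there are a finite set $\mathcal N$ with $\sum_{\nu\in\mathcal N}|c_\nu|^2>1/2$, a number $s>0$, and $\ell\in(\ell_0,a)$ with $\Delta_\ell/\pi\notin\mathbb Q$, such that
$$\Big|\sum_{\nu\in\mathcal N}c_\nu\,e\Big((k\cdot\nu)x-s(k\cdot\nu)^2\frac{B_\ell(\rho)}{\beta_\ell}\Big)-\Phi_j(x)\Big|\le\delta'\tag{5.3}$$
for all $j$, all $x\in\mathbb R$ and all $\rho\in I_j$. We choose them in this order.

- Take $\mathcal N$ so that $\sum_{\nu\notin\mathcal N}|c_\nu|$ is small.
- The products $k_Sk_{S'}$, indexed by unordered pairs with repetition, are linearly independent over $\mathbb Q$. Kronecker's theorem gives $s>0$ for which, modulo $1$ and to any prescribed accuracy, $-sk_S^2\approx\alpha_S$ and $sk_Sk_{S'}\approx0$ for $S\ne S'$. Hence $-s(k\cdot\nu)^2j\approx j\sum_S\alpha_S\nu_S^2$ modulo $1$, for all $\nu\in\mathcal N$ and all $j$.
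- By (5.1), $|B_\ell(\rho)/\beta_\ell-j|\le C/\beta_\ell$ on $I_j$. So (5.3) holds for all $\ell$ close enough to $a$. Since $\Delta_\ell$ is strictly increasing in $\ell$, we can make $\Delta_\ell/\pi$ irrational.

**Step 2: the set.** Put $z=\vartheta-\Theta_\ell(\rho)$. Let $\gamma$ be the ray $z=0$, started at $\rho=P/4$. For $\mu>0$ and $0<r_0<1$, let $U$ be the projection to $M$ of
$$\widetilde U=\bigcup_{j=0}^J\big\{(\rho,\vartheta):\ \rho\in I_j,\ |\rho-jP|>\kappa,\ |z|<r_0,\ \mu z\in W_j\big\}.$$
The set $U$ is open and lies in $\{a+\kappa<r<1-\kappa\}$, and $|U|<\delta$ for small $r_0$.

Let $\Lambda=(\ell-\eta,\ell+\eta)$. We prove (i) for every $\mu>0$, by choosing first $\eta<\ell$ small and then $r_0$ small.

**Step 3: transversal encounters.** Gliding rays miss $U$. Cut any other ray into maximal arcs on which $r$ is monotone. On such an arc,
$$\frac{d\vartheta}{dr}=\frac{\tilde L}{r^2\sqrt{1-\tilde L^2/r^2}},$$
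with $\tilde L=L$ on outgoing arcs and $\tilde L=-L$ on incoming arcs. The derivative of the right side with respect to $\tilde L$ is at least $1$.

The set $U$ is a union of $2J+2$ pieces. Each lies within angle $r_0$ of an arc of $\gamma$, which has parameter $\tilde\ell=\pm\ell$. Call an encounter between an arc and a piece *transversal* if $|\tilde L-\tilde\ell|\ge\eta$.

In a transversal encounter, the difference of the two polar angles is monotone in $r$, has slope at least $\eta$ in absolute value, and varies by at most $\pi$. So the encounter is confined to an $r$-interval of length at most $2r_0/\eta$. An arc crosses $[r_1,r_2]$ in time at most $\sqrt{r_2^2-r_1^2}$, so the encounter lasts at most $2\sqrt{r_0/\eta}$.

Arcs that meet $U$ have length at least $\kappa$, so at most $t/\kappa+2$ of them occur in a time interval of length $t$. For small $r_0$, the transversal encounters therefore take total time at most $\delta(1+t)/2$.

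**Step 4: the remaining encounters.** These occur only if $|L|\in\Lambda$. Reversing time, assume $L\in\Lambda$. In such an encounter the arc and the piece have the same radial direction. So it takes place in $\widetilde U$, on one of the lifts of the ray:
$$z(\rho)=\vartheta_0+m\Delta_L-2\pi m'+\Theta_L(\rho)-\Theta_\ell(\rho),\qquad m,m'\in\mathbb Z.$$
Here passage $j$ of the lift is passage $j+m$ of the ray.

We show that each lift spends time at most $4\sqrt{1-a^2}$ in $\widetilde U$. The function $j\mapsto z(jP)$ is affine. By (5.1), $z$ is monotone on $I_j$, with
$$|L-\ell|\le|z'(\rho)|\le C|L-\ell|.$$
Put $v=\mu|L-\ell|$.

- Suppose $v\le\sigma/(4C)$. If the lift meets $\widetilde U$ during its $j$-th passage, then for every $S$,
$$\operatorname{dist}\big(\mu k_Sz(jP),Z_{S,j}\big)<w+2Cv\le\sigma.$$
By (5.2), this happens for at most two values of $j$. Two passages last at most $4\sqrt{1-a^2}$.

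- Suppose $v>\sigma/(4C)$, and fix one $S$. On $I_j$ the function $\mu k_Sz$ has speed between $v$ and $2Cv$, and $|I_j|\le2$. So it comes within $w$ of at most $4Cv/\sigma+2$ points of $Z_{S,j}$. Since $dt\le C\,d\rho$, the time in $\widetilde U$ during this passage is at most
$$C\Big(\frac{4Cv}\sigma+2\Big)\frac{2w}v\le\frac{24C^2w}\sigma .$$
Summing over $j$ gives the bound, by the choice of $w$.

It remains to count the lifts. If two distinct lifts meet $\widetilde U$, then
$$\big|(m_1-m_2)\Delta_L-2\pi(m_1'-m_2')\big|\le2r_0+2\sup_{|\rho|\le(J+1)P}|\Theta_L-\Theta_\ell|.$$
Fix $N$. Since $\Delta_\ell/\pi$ is irrational, this forces $|m_1-m_2|\ge N$ once $\eta$ and $r_0$ are small.

In a time interval of length $t$, the relevant values of $m$ lie in an interval of length $t/P+J+1$. So at most $1+(t/P+J+1)/N$ lifts contribute. For large $N$, their total time is at most $4\sqrt{1-a^2}+\delta(1+t)/2$. Together with Step 3, this proves (i).

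**Step 5: the wave.** The functions
$$\Psi_L(\rho,\vartheta)=L\vartheta+\int_0^\rho p_L$$
solve the eikonal equation and are continuous across reflections. They satisfy
$$\partial_L\Psi_L|_{L=\ell}=z,\qquad\partial_L^2\Psi_L|_{L=\ell}=-B_\ell.$$

Apply Section 3 with $\psi_\theta=\Psi_{\ell+\theta}$ and $h=\mathrm{id}$, extending $\gamma$ slightly if $\gamma(T)\in\partial M$. Then $\varphi_\theta=\Psi_{\ell+\theta}-t$. There are no focal times, because the flow preserves $z$ and translates the coordinate $\int_0^\rho p_\ell^{-1}$. Take
$$K=\{t\in[0,T]:a+2\kappa\le|\gamma(t)|\le1-2\kappa\},$$
so that $|[0,T]\setminus K|\le\delta/4$. Choose $b$ so that, for $t\in K$, the amplitude $A_0(t)$ is supported in $\{|z|<r_0,\ a+\kappa<r<1-\kappa\}$.

Now set
$$\mu=\Big(\frac{s\lambda}{\pi\beta_\ell}\Big)^{1/2},\qquad\theta_\nu=\frac{2\pi\mu\,(k\cdot\nu)}\lambda=O(\lambda^{-1/2}),\qquad u=\sum_{\nu\in\mathcal N}c_\nu\,u_{\theta_\nu,\mathrm{id},\lambda}.$$
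All the earlier parameters are fixed, and $\lambda\to\infty$. Taylor's formula gives
$$\lambda\varphi_{\theta_\nu}=\lambda\varphi_0+2\pi\Big((k\cdot\nu)\mu z-s(k\cdot\nu)^2\frac{B_\ell(\rho)}{\beta_\ell}\Big)+O(\lambda^{-1/2}).$$
Hence, by (3.1), uniformly for $t\in K$,
$$Du=i^{m(t)}A_0\,e^{i\lambda\varphi_0}\sum_{\nu\in\mathcal N}c_\nu\,e\Big((k\cdot\nu)\mu z-s(k\cdot\nu)^2\frac{B_\ell(\rho)}{\beta_\ell}\Big)+o_{L^2(M)}(1).$$

The numbers $k\cdot\nu$ are distinct and $\nabla z\ne0$. So the Riemann–Lebesgue lemma gives $\mathcal E(u)\to\sum_{\nu\in\mathcal N}|c_\nu|^2>1/2$.

At a point of $\operatorname{supp}A_0(t)\setminus U$ in the $j$-th passage we have $\Phi_j(\mu z)=0$. By (5.3), the sum over $\mathcal N$ has modulus at most $\delta'$ there. Therefore
$$\frac1{\mathcal E(u)}\int_0^T\!\!\int_{M\setminus U}|Du|^2\le4T\delta'^2+2\,|[0,T]\setminus K|+o(1)\le\frac{3\delta}4+o(1).$$
Fix $\lambda$ large. The energy and the observation both split into the contributions of $\operatorname{Re}u$ and $\operatorname{Im}u$. So one of these two real waves, once normalized, satisfies (ii). ∎

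*Proof of Theorem 3.* We may assume $\varepsilon<\min\big(1,\,4-4\sqrt{1-a^2}\big)$. Apply Proposition 8 successively with $T=n$ and $\delta=2^{-n}\varepsilon$, $n\ge1$. Each time take $\ell_0$ to the right of the earlier intervals. This gives sets $U_n$, waves $u_n$ and pairwise disjoint intervals $\Lambda_n$.

The set $\omega=M\setminus\bigcup_nU_n$ is closed, $|M\setminus\omega|<\varepsilon$, and $\int_0^n\int_\omega|Du_n|^2\le2^{-n}\varepsilon$.

For any ray, $|L|$ belongs to at most one $\Lambda_n$. So in a time interval of length $T$ the ray spends at most
$$\varepsilon(1+T)+4\sqrt{1-a^2}\le\varepsilon T+4$$
outside $\omega$. ∎
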